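\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\aA}{{\mathcal A}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\XX}{{\boldsymbol X}}
\newcommand{\II}{{\boldsymbol I}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\ww}{{\boldsymbol w}}
\newcommand{\zz}{{\boldsymbol\zeta}}
\newcommand{\dd}{{\textup d}}
\newcommand{\var}{{\mathrm{var}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
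\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Large deviations for dissipative PDEs with bounded noise and arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the full large deviation principle, at the levels of occupation measures and of processes, for dissipative PDEs with a bounded random force and an arbitrary initial state. No irreducibility is assumed, only finitely many modes have to be forced, and the densities of the noise need no regularity. The rate function is the Donsker--Varadhan entropy restricted to an explicit set of measures. It may be non-convex and may depend on the initial state. Counterexamples show that the threshold in our non-degeneracy condition is sharp. The result covers the 2D Navier--Stokes system with random kicks or with a highly degenerate coloured noise, and a locally damped wave equation.
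\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Jak\v si\'c, Nersesyan, Pillet and Shirikyan~\cite{JNPS15} proved the large deviation principle (LDP) for the occupation measures of dissipative PDEs with bounded random kicks. Their theorem requires that all modes be forced, by independent random variables with Lipschitz densities positive at zero, and that the initial state belong to the support of the stationary measure. That support is compact, and hence nowhere dense in the phase space. The purpose of this paper is to remove these restrictions.

We first state the result for the Navier--Stokes system in a smooth bounded domain $D\subset\R^2$:
\begin{equation}\label{ns}
\partial_tu-\nu\Delta u+\langle u,\nabla\rangle u+\nabla p=\eta(t,x),\qquad \diver u=0,\qquad u|_{\partial D}=0 .
\end{equation}
Let $H$ be the usual space of square-integrable solenoidal vector fields, and let $\eta=\sum_{k\ge1}\delta(t-k)\eta_k$, where the $\eta_k$ are i.i.d.\ in~$H$ with law~$\ell$. The states $u_k=u(k)$ form a Markov chain. Denote by~$P$ its Markov operator and by
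\begin{equation}\label{DV}
I(\sigma)=\sup\Bigl\{\int\log\frac{g}{Pg}\,\dd\sigma:\ g\text{ bounded and continuous},\ \inf g>0\Bigr\}
\end{equation}
the Donsker--Varadhan entropy of a probability measure~$\sigma$. Let $\aA(u)$ be the closure of the set of states attainable from~$u$, and let $\aA(\la)$ be defined in the same way for the support of a measure~$\la$. We call~$\sigma$ \emph{$\la$-admissible} if $\sigma(\aA(\la))=1$ and
\begin{equation}\label{ord}
v\in\aA(u)\ \text{ or }\ u\in\aA(v)\qquad\text{for $\sigma\otimes\sigma$-almost every $(u,v)$}.
\end{equation}

\begin{mta}
For any $\nu,b>0$ and any orthonormal basis of~$H$ there is an integer~$N$ with the following property. Suppose that $\ell$ has compact support in the ball of radius~$b$, and that the conditional laws of the first~$N$ coordinates of~$\eta_1$, given the others, are absolutely continuous. Let the law~$\la$ of~$u_0$ have finite moments of all orders; for instance, $u_0$ may be any point of~$H$. Then the measures $\frac1n\sum_{k<n}\delta_{u_k}$ satisfy the LDP with the good rate function
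\begin{equation}\label{rate}
I_\la(\sigma)=\begin{cases}I(\sigma)&\text{if $\sigma$ is $\la$-admissible},\\+\infty&\text{otherwise}.\end{cases}
\end{equation}
The process level LDP holds as well.
\end{mta}

This is a special case of Theorem~\ref{main}, which concerns general random dynamical systems. For the abstract model of~\cite{JNPS15}, the only non-degeneracy we need is that the unforced modes be contracted by a factor $\gamma<1$. We show that in that model the LDP can fail when $\gamma=1$, and that without non-degeneracy it can fail even for the stationary trajectory. We also show that the admissibility condition cannot be omitted from~\eqref{rate}.

Let us compare Theorem~A with what is known. Chen and Xiang~\cite{CX} extended~\cite{JNPS15} to noises with $C^1$ densities acting on finitely many modes, still for initial states in the support of the stationary measure. Other initial states were considered by Martirosyan and Nersesyan~\cite{MN} and by Chen, Liu, Xiang and Zhang~\cite{CLXZ}. They obtained a \emph{local} LDP, in which the lower bound is restricted to equilibrium states of certain potentials, such as those of small oscillation. They obtained the full LDP only under additional assumptions, for instance that the unforced dynamics does not increase distances. All these papers use Kifer's criterion, which can only yield convex rate functions. Unbounded noises that make the dynamics irreducible are treated in~\cite{JNPS18,NPX}.

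Conditions of type~\eqref{ord} come from the theory of reducible Markov chains; see Jiang and Wu~\cite{JW} and Daures~\cite{D1} for countable state spaces. Daures~\cite{D2} also proved a weak LDP for reducible chains on~$\R^d$ with transition densities, under some further assumptions and without identifying the rate function. In our setting the transition probabilities may be mutually singular.

Our method also applies when the number of forced modes does not depend on the viscosity. Kuksin, Nersesyan and Shirikyan~\cite{KNS} proved mixing for the Navier--Stokes system on the torus with the force
\begin{equation}\label{haar}
\eta(t,x)=\sum_{i=1}^Nb_i\eta^i(t)\varphi_i(x),\qquad N\ge N_0.
\end{equation}
Here $\{\varphi_i\}$ is the trigonometric basis, $b_i\ne0$, the $\eta^i$ are independent bounded random Haar series, and $N_0$ does not depend on~$\nu$.

\begin{mtb}
Let the force~\eqref{haar} be as in Theorem~0.1 of~\cite{KNS}. Then the conclusions of Theorem~A hold for the solutions at integer times, for every $\nu>0$ and every initial law with finite moments of all orders.
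\end{mtb}

We know of no earlier proof of the full LDP for this noise, even for the stationary trajectory. The criterion of~\cite{JNPS21} asks for controllability of the linearised equation for every realisation of the noise, whereas here it is available only almost surely.

Two questions on the kicked Navier--Stokes system are not settled here: whether $I_\la$ really depends on~$\la$ for this particular equation, and whether the number~$N$ in Theorem~A can be chosen independently of~$\nu$.

\medskip
Section~\ref{s1} contains the statements and applications. Sections~\ref{s2} and~\ref{s3} develop the tools for the upper and lower bounds, and Section~\ref{s4} proves the main theorem. Its hypotheses are verified for two classes of systems in Section~\ref{s5}. The counterexamples are in Section~\ref{s6}. Classical properties of the entropy are collected in the Appendix.

\subsection*{Notation}
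For a complete separable metric space $(X,d)$, we write $\PP(X)$ for the Borel probability measures with the weak topology. It is metrised by
$$
\|\mu-\mu'\|=\sup\bigl\{\langle f,\mu\rangle-\langle f,\mu'\rangle:\ |f(u)-f(v)|\le d(u,v)\wedge1\bigr\}\le1,
$$
where $\langle f,\mu\rangle=\int f\dd\mu$. The total variation distance is $\|\mu-\mu'\|_\var=\sup_\Gamma|\mu(\Gamma)-\mu'(\Gamma)|$, and $\Ent$ is the relative entropy. For $F\subset X$, we set $F^r=\{u:d(u,F)\le r\}$. The space $\XX=X^{\Z_+}$ carries the metric $\sum_{j\ge0}2^{-j-1}(d(u_j,v_j)\wedge1)$. The \emph{marginal} of $Q\in\PP(\XX)$ is the law of the coordinate~$u_0$. In a Hilbert space, $B(R)$ is the closed ball of radius~$R$ centred at zero.

\section{The model and the results}\label{s1}
\subsection{The model}

Let $(X,d)$ be a complete separable metric space, $\KK$ a compact metric space, and $S:X\times\KK\to X$ a continuous map. We study the system
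\begin{equation}\label{rds}
u_k=S(u_{k-1},\eta_k),\qquad k\ge1,
\end{equation}
where the $\eta_k$ are i.i.d., are independent of~$u_0$, and have a law~$\ell$ with support~$\KK$. We write $u_k=S_k(u_0;\eta_1,\dots,\eta_k)$. The transition function is $P_k(u,\cdot)$, and $P$ denotes both $P_1$ and the corresponding operator on functions. The law of the chain is $\IP_\la$ if $u_0$ has law~$\la$, and $\IP_u$ if $u_0=u$.

A closed set $F$ is \emph{invariant} if $S(F\times\KK)\subset F$. Let $\aA(\la)$ be the smallest closed invariant set containing $\supp\la$, and let $\aA(u)=\aA(\delta_u)$. For an open set~$U$,
\begin{equation}\label{reach}
U\cap\aA(\la)\ne\varnothing\iff\IP_\la\{u_k\in U\}>0\text{ for some }k\ge0 .
\end{equation}
The functions $P_k(\cdot,U)$ are lower semicontinuous, so $\{u:\aA(u)\cap U\neq\varnothing\}$ is open. Using a countable base, we see that the sets $\{(u,v):v\in\aA(u)\}$ and $\{u:\aA(u)=F\}$ are Borel. We make three assumptions.

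\medskip
{\bf (H1) Attraction.} {\sl There are a compact invariant set~$K$, a number $c>0$, and a Borel function~$V$, bounded on bounded sets, such that}
\begin{equation}\label{attr}
d\bigl(S_k(u;\eta_1,\dots,\eta_k),K\bigr)\le V(u)e^{-ck},\qquad u\in X,\ \eta_j\in\KK,\ k\ge0 .
\end{equation}

{\bf (H2) Lipschitz continuity.} {\sl There are $L\ge1$ and $r_0>0$ such that $d(S(u,\eta),S(u',\eta))\le L\,d(u,u')$ whenever $\eta\in\KK$, $u\in K$, $u'\in X$ and $d(u,u')\le r_0$.}

\medskip
{\bf (H3) Squeezing in probability.} {\sl There is $q\in(0,1)$ with the following property. For any $\kappa>0$ there is $\delta(\kappa)\in(0,r_0]$ such that, if $u,u'\in K$ and $d(u,u')\le\delta(\kappa)$, then $P(u,\cdot)$ and $P(u',\cdot)$ have a coupling $(v,v')$ with}
\begin{equation}\label{sq}
\IP\{d(v,v')>q\,d(u,u')\}\le\kappa .
\end{equation}

These hypotheses are adapted from~\cite{LWXZZ,CLXZ}. Those papers also assume that some point is accessible from all of~$K$, and that the probability in~\eqref{sq} is bounded by a power of $d(u,u')$. We use neither assumption.

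A measure $\la\in\PP(X)$ is called \emph{tempered} if $\langle V^M,\la\rangle<\infty$ for all $M>0$. Every measure with bounded support is tempered.

\subsection{The results}

A sequence of random measures~$\xi_n$ satisfies the LDP with a rate function~$J$ if $J$ is lower semicontinuous and
$$
\limsup_{n\to\infty}\frac1n\log\IP\{\xi_n\in F\}\le-\inf_FJ,\qquad
\liminf_{n\to\infty}\frac1n\log\IP\{\xi_n\in G\}\ge-\inf_GJ
$$
for all closed~$F$ and open~$G$. The function~$J$ is \emph{good} if its level sets are compact. We consider
$$
\zeta_n=\frac1n\sum_{k=0}^{n-1}\delta_{u_k},\qquad
\zz_n=\frac1n\sum_{k=0}^{n-1}\delta_{\uu_k},\qquad\text{where }\uu_k=(u_k,u_{k+1},\dots).
$$
The entropy~$I$ on $\PP(X)$ is defined by~\eqref{DV}. A shift-invariant $Q\in\PP(\XX)$ extends uniquely to a stationary law on~$X^\Z$, which we also denote by~$Q$. Let $Q_{\le j}$ be the law of $(u_k,k\le j)$, and set
$$
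\II(Q)=\Ent(Q_{\le1}\,|\,Q_{\le0}\otimes P),
$$
where the second measure draws~$u_1$ from $P(u_0,\cdot)$. If $Q$ is not shift-invariant, set $\II(Q)=+\infty$.

\begin{definition}
A measure $\sigma\in\PP(X)$ is \emph{ordered} if it satisfies~\eqref{ord}. It is \emph{$\la$-admissible} if, in addition, $\sigma(\aA(\la))=1$. We define $I_\la$ by~\eqref{rate}. Similarly, $\II_\la(Q)=\II(Q)$ if the marginal of~$Q$ is $\la$-admissible, and $\II_\la(Q)=+\infty$ otherwise.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}, and let $\la$ be tempered. Under~$\IP_\la$, the sequences $\zeta_n$ and~$\zz_n$ satisfy the LDP with the good rate functions $I_\la$ and~$\II_\la$, respectively.
\end{theorem}

\begin{corollary}\label{cor}
Assume also that some point~$\hat u$ belongs to $\aA(u)$ for every $u\in K$, and set $\aA=\aA(\hat u)$.

{\rm(a)} There is a unique stationary measure, and it is the only zero of~$I_\la$.

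{\rm(b)} If $\la(\aA)=1$, then every $\sigma\in\PP(\aA)$ is $\la$-admissible. Both LDPs hold uniformly with respect to the initial point $u\in\aA$.
\end{corollary}

Part~(b) with $X=K$ contains the criterion of~\cite{CX}.

We now turn to the kicked system
\begin{equation}\label{kick}
u_k=S_0(u_{k-1})+\eta_k
\end{equation}
in a separable Hilbert space~$H$. We call it \emph{dissipative} if there is $\rho>0$ such that, for every~$R$, all trajectories with $u_0\in B(R)$ and $\eta_j\in\supp\ell$ lie in~$B(\rho)$ from some time $k_0(R)$ on. The measure~$\ell$ is \emph{continuous along} a vector~$h$ if $\|\ell(\cdot-th)-\ell\|_\var\to0$ as $t\to0$. Translations are continuous in~$L^1$. Hence $\ell$ is continuous along all vectors of a finite-dimensional subspace whenever its conditional laws on the translates of that subspace have densities.

\begin{theorem}\label{tkick}
Let $S_0:H\to H$ be Lipschitz on bounded sets and map them to relatively compact sets. Let $\ell$ have compact support, and let~\eqref{kick} be dissipative. Suppose that $\ell$ is continuous along the vectors of a finite-dimensional subspace~$E$, and that the orthogonal projection~${\mathsf P}$ onto~$E$ satisfies
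\begin{equation}\label{gamma}
\|(1-{\mathsf P})(S_0(u)-S_0(u'))\|\le\gamma\|u-u'\|,\qquad u,u'\in B(\rho),
\end{equation}
with some $\gamma<1$. Then {\rm(H1)--(H3)} hold. In particular, the conclusions of Theorem~\ref{main} hold for every initial law with bounded support.
\end{theorem}

For comparison, the conditions of~\cite{JNPS15} can be put as follows.
\begin{itemize}
\item[(A)] $S_0$ is $C^1$ and Lipschitz on bounded sets, and its iterates tend to zero uniformly on bounded sets.
\item[(B)] The system is dissipative.
\item[(C)] For some orthonormal basis~$\{e_j\}$, inequality~\eqref{gamma} holds on each ball $B(R)$ with $E=\mathrm{span}(e_1,\dots,e_N)$ and a constant $\gamma_N(R)$ that tends to zero as $N\to\infty$.
\item[(D)] $\eta_k=\sum_jb_j\xi_{jk}e_j$, where $\sum b_j^2<\infty$, and the $\xi_{jk}$ are independent and have Lipschitz densities supported in $[-1,1]$ and positive at zero.
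\end{itemize}
The main theorem of~\cite{JNPS15} assumes (A)--(D), that all~$b_j$ are non-zero, and that $u_0\in\aA(0)$. Conditions (A) and~(C) make~$S_0$ a compact map. Thus Theorem~\ref{tkick} applies as soon as $b_1\cdots b_N\ne0$ for one~$N$ with $\gamma_N(\rho)<1$, and Corollary~\ref{cor} applies with $\hat u=0$.

The next result covers noises that do not act directly on the determining modes.

\begin{theorem}\label{tdeg}
Let $X=H$ and~$Y$ be separable Hilbert spaces, and let $S:H\times Y\to H$ be of class~$C^1$. Let $\ell\in\PP(Y)$ have compact support and be continuous along a dense set of vectors. Assume {\rm(H1)}. Suppose that, for every $u\in K$ and $\ell$-almost every~$\eta$, the operator $D_uS(u,\eta)$ is compact and $D_\eta S(u,\eta)$ has dense image. Then {\rm(H2)} and {\rm(H3)} hold.
\end{theorem}

Finally, the following examples show the limits of these statements.

\begin{theorem}\label{tex}
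Each of the following occurs for some system~\eqref{kick} satisfying {\rm(A)--(D)}.

{\rm(a)} All $b_j$ are non-zero, and for some point~$u$ the function $I_{\delta_u}$ is not convex and differs from~$I_{\delta_0}$.

{\rm(b)} The hypotheses of Theorem~\ref{tkick} hold, except that $\gamma=1$, and for some initial point the sequence~$\zeta_n$ satisfies no LDP.

{\rm(c)} The stationary measure is unique, and for the stationary trajectory the sequence~$\zeta_n$ satisfies no LDP.
\end{theorem}

\subsection{Applications}

\subsubsection*{Navier--Stokes system with kicks}
Let $S_0$ be the time-one map of~\eqref{ns} with $\eta=0$. It satisfies~(A), it satisfies~(C) in every orthonormal basis, and $\|S_0(u)\|\le a\|u\|$ with $a=a(\nu,D)<1$; see~\cite[Section~1.3]{JNPS15}. Hence $\|u_k\|\le a^k\|u_0\|+b/(1-a)$. The system is therefore dissipative with $\rho=1+b/(1-a)$ and $k_0(R)\le C\log(2+R)$. Choose~$N$ with $\gamma_N(\rho)<1$ and apply Theorem~\ref{tkick}. The function~$V$ constructed in~\eqref{V} grows at most polynomially, so laws with finite moments of all orders are tempered. This proves Theorem~A.

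\subsubsection*{Navier--Stokes system with highly degenerate noise}
Let $S(u,\eta)$ be the time-one map on the torus, and let $\ell$ be the law of the restriction of~\eqref{haar} to $[0,1]$. The following facts are proved in~\cite{KNS}; see Hypotheses (H$_1$), (H$_3$), (H$_4$) and Section~4.1 there.
\begin{itemize}
\item There is a compact invariant absorbing set~$K$.
\item $S$ is a $C^2$ map into a space compactly embedded in~$H$.
\item For each $u\in K$, the image of $D_\eta S(u,\eta)$ is dense for almost every~$\eta$.
\item The support of~$\ell$ is compact, and in some orthonormal basis the coordinates of the noise are independent and have densities.
\end{itemize}
The energy inequality gives $\|S(u,\eta)\|\le a\|u\|+C$ with $a<1$, so $K$ absorbs $B(R)$ in time $O(\log(2+R))$. Thus (H1) holds with the function~\eqref{V}, which grows at most polynomially. Theorems~\ref{tdeg} and~\ref{main} now give Theorem~B.

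\subsubsection*{Locally damped wave equation}
Consider $\partial_t^2u-\Delta u+a(x)\partial_tu+u^3=\eta$ in a bounded domain of~$\R^3$, with localised damping and noise, under the hypotheses of the Main Theorem of~\cite{CLXZ}. By~\cite{LWXZZ,CLXZ}, the associated system in $H_0^1\times L^2$ is locally Lipschitz and satisfies their conditions (AC) and~(C). These imply (H1) and~(H3), with $V$ at most a constant multiple of one plus the energy. Theorem~\ref{main} therefore turns the local LDP of~\cite{CLXZ} into a full one, for every initial state of finite energy.

\subsection{Scheme of the proof of Theorem~\ref{main}}

Both bounds rest on one observation. At a small distance, one step multiplies the distance by at most~$q$, except with a small probability~$\kappa$, and it never multiplies it by more than~$L$. To prevent contraction, a fixed proportion of the steps must be exceptional. The exponential cost of this tends to infinity as $\kappa\to0$, and so it exceeds any given finite entropy.

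For the upper bound, we apply this to the distance from a closed invariant set. A trajectory that has spent a long time very near such a set can hardly leave it. This excludes the measures that are not ordered.

For the lower bound, we start from the classical change of measure for ergodic~$Q$; see~\cite{DV}. It works only for $Q$-typical initial points, which the chain may never hit. A shadowing construction extends the bound to an open set of initial points. Ergodic measures are then concatenated in the order prescribed by~\eqref{ord}.

\section{Behaviour near invariant sets}\label{s2}

In Sections~\ref{s2}--\ref{s4} we assume (H1)--(H3).

\subsection{A change of metric}

\begin{lemma}\label{metric}
There is a complete metric $d'\le1$ on~$X$, defining the same topology, for which \eqref{attr}, {\rm(H2)} and {\rm(H3)} hold with new constants and with $V$ replaced by a multiple of~$V$. Moreover, {\rm(H3)} holds for $u\in K$ and all $u'\in X$ with $d'(u,u')\le\delta(\kappa)$.
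\end{lemma}

\begin{proof}
Let $a=e^{-c/2}$ and
$$
\Phi(u)=\sup_{k\ge0}\,a^{-k}\max_{\eta_1,\dots,\eta_k\in\KK}d\bigl(S_k(u;\eta_1,\dots,\eta_k),K\bigr).
$$
The $k$th term is continuous and at most $a^kV(u)$, so $\Phi$ is continuous. It vanishes on~$K$, and
$$
d(u,K)\le\Phi(u)\le V(u),\qquad\Phi(S(u,\eta))\le a\Phi(u).
$$
Choose $B$ so large that $q'=\max\{q,a+(q+L)/B\}<1$, and set
$$
d'(u,u')=1\wedge\bigl(d(u,u')+B|\Phi(u)-\Phi(u')|\bigr).
$$
This metric is complete and defines the same topology. Along any trajectory, $d'(u_k,K)\le(1+B)a^kV(u_0)$.

Let $u\in K$, let $d'(u,u')$ be small, and put $t=\Phi(u')$, so that $d'(u,u')=d(u,u')+Bt$. Every coupling $(v,v')$ of $P(u,\cdot)$ and $P(u',\cdot)$ satisfies $d'(v,v')\le d(v,v')+aBt$. The same bound holds for $v=S(u,\eta)$, $v'=S(u',\eta)$ and every~$\eta$, which gives (H2).

Let $u''\in K$ be a $d$-nearest point to~$u'$. Then $d(u',u'')\le t$ and $d(u,u'')\le2d(u,u')$. Glue the coupling $(v,v'')$ given by (H3) for $(u,u'')$ to the coupling $(v'',v')$ that uses the same noise for $u''$ and~$u'$. With probability at least $1-\kappa$,
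$$
d'(v,v')\le q\bigl(d(u,u')+t\bigr)+Lt+aBt\le q'd'(u,u').\qedhere
$$
\end{proof}

Until the end of Section~\ref{s4} we use this metric, and we keep the notation $d$, $V$, $c$, $q$, $L$, $\delta(\kappa)$.

\subsection{A trapping estimate}

\begin{lemma}\label{trap}
For any $M>0$ there is $\delta_M\in(0,1]$ such that the following holds for $0<\delta\le\delta_M$ and every non-empty closed invariant set $F\subset K$.

{\rm(a)} $\sigma(F^\delta\setminus F)\le I(\sigma)/M$ for every $\sigma\in\PP(X)$.

{\rm(b)} Let $N_k=\#\{j<k:u_j\in F^\delta\}$. For all $u\in X$ and $m>0$,
$$
\IP_u\{N_k\ge m\text{ and }u_k\notin F^\delta\text{ for some }k\}\le e^{-Mm}.
$$
\end{lemma}

\begin{proof}
Choose first~$p$ and then~$\kappa$ so that $q^p+\kappa L^p\le e^{-M}$. Put $\delta_M=\delta(\kappa)\wedge1$ and $g=\bigl(1\wedge\delta^{-1}d(\cdot,F)\bigr)^p$.

Let $u'\in F^\delta$, let $u\in F$ be a nearest point, and let $v'$ have law $P(u',\cdot)$. Since $P(u,F)=1$, (H2) gives $d(v',F)\le L\,d(u',F)$ almost surely. By Lemma~\ref{metric}, $d(v',F)\le q\,d(u',F)$ with probability at least $1-\kappa$. Hence
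\begin{equation}\label{super}
Pg\le e^{-M}g\ \text{ on }F^\delta,\qquad Pg\le1=g\ \text{ outside }F^\delta .
\end{equation}
To prove~(a), use $g+s$ as a test function in~\eqref{DV}. The integrand is non-negative, and on $F^\delta\setminus F$ its lower limit as $s\downarrow0$ is at least~$M$. Fatou's lemma gives the claim.

By~\eqref{super}, $e^{MN_k}g(u_k)$ is a non-negative supermartingale with initial value at most~$1$. On the event in~(b) it reaches the level~$e^{Mm}$, so (b) follows from the maximal inequality.
\end{proof}

\subsection{Measures that are not ordered}

\begin{lemma}\label{class}
Let $\II(Q)<\infty$, and let $\sigma$ be the marginal of~$Q$. Then $\sigma(K)=1$. If $Q$ is ergodic, then $\aA(u)=\aA(\sigma)$ for $\sigma$-almost every~$u$. For each $M>0$, only finitely many sets $\aA(\sigma)$ arise from ergodic measures~$Q$ with $\II(Q)\le M$.
\end{lemma}

For ergodic~$Q$ of finite entropy, we call $\aA(\sigma)$ the \emph{class} of~$Q$. By the lemma, there are at most countably many classes.

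\begin{proof}
Since $\II(Q)<\infty$, the law of $(u_0,\dots,u_k)$ under~$Q$ is absolutely continuous with respect to its law under~$\IP_\sigma$. By~\eqref{attr}, $d(u_k,K)\to0$ holds $Q$-almost surely, and stationarity gives $\sigma(K)=1$.

Let $Q$ be ergodic. Almost every trajectory visits every basic open set of positive $\sigma$-measure. By absolute continuity, almost every trajectory also stays in $\aA(u_0)$. Hence $\supp\sigma\subset\aA(u)$, and so $\aA(\sigma)\subset\aA(u)$, for $\sigma$-almost every~$u$. The opposite inclusion holds for all $u\in\supp\sigma$.

Now let $Q_1,Q_2$ be ergodic with entropy at most~$M$. Their marginals satisfy $I(\sigma_i)\le M$ by Proposition~\ref{ent}(c). Put $\delta=\delta_{2M}$ and $F=\aA(\sigma_1)$, and suppose that $\|\sigma_1-\sigma_2\|<\delta/2$. Integrating the function $(\delta-d(\cdot,F))^+$, we get $\sigma_2(F^\delta)>1/2$. By Lemma~\ref{trap}(a), $\sigma_2(F)>0$. Thus $\aA(\sigma_2)=\aA(u)$ for some $u\in F$, and $\aA(\sigma_2)\subset\aA(\sigma_1)$. By symmetry the two sets coincide. The last assertion now follows from the compactness of~$\PP(K)$.
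\end{proof}

\begin{proposition}\label{unord}
Let $\II(Q)<\infty$, and suppose that the marginal~$\sigma$ of~$Q$ is not ordered. Then for any $M>0$ there is a neighbourhood~$G$ of~$\sigma$ such that $\IP_u\{\zeta_n\in G\}\le2e^{-Mn}$ for all $u\in X$ and $n\ge1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{ent}(b), almost all ergodic components of~$Q$ have finite entropy. Hence $\aA(u)$ is one of the countably many classes for $\sigma$-almost every~$u$. If the classes that occur with positive probability were pairwise nested, $\sigma$ would be ordered. So two of them, $F_1$ and~$F_2$, are not nested. A point~$u$ with $\aA(u)=F_1$ lies in $F_1\setminus F_2$, and symmetrically. Thus there are $r,\alpha>0$ such that
$$
\sigma(F_1\setminus F_2^r)>\alpha,\qquad\sigma(F_2\setminus F_1^r)>\alpha .
$$
Let $\delta=r\wedge\delta_{M/\alpha}$, and consider the disjoint open sets
$$
O_1=\{d(\cdot,F_1)<\delta\}\setminus F_2^r,\qquad O_2=\{d(\cdot,F_2)<\delta\}\setminus F_1^r .
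$$
The set $G=\{\sigma':\sigma'(O_1)>\alpha,\ \sigma'(O_2)>\alpha\}$ is an open neighbourhood of~$\sigma$.

Suppose that $\zeta_n\in G$, and let $k<n$ be the last time at which $u_k\in O_1\cup O_2$. If $u_k\in O_2$, then $u_k\notin F_1^\delta$, while more than $\alpha n$ earlier states lie in~$F_1^\delta$. By Lemma~\ref{trap}(b), this has probability at most~$e^{-Mn}$. The case $u_k\in O_1$ is symmetric.
\end{proof}

\section{Shadowing}\label{s3}

\subsection{Construction of a shadowing process}

The construction below is a variant of the couplings used in the theory of mixing; see~\cite[Chapter~3]{KS}. The second process need not be a copy of the chain. Its law is only dominated by that of the chain, up to a small exponential factor.

\begin{proposition}\label{shadow}
For any $\e,\beta>0$ there is $\delta>0$ with the following property. If $u\in K$, $u'\in X$ and $d(u,u')\le\delta$, then some filtered probability space carries adapted processes $(u_k)$, $(u_k')$ issued from $u$, $u'$ and a stopping time $\tau\in\{1,2,\dots,\infty\}$ such that
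\begin{itemize}
\item[\rm(i)] $(u_k)$ is a Markov chain with kernel~$P$ with respect to the filtration;
\item[\rm(ii)] $d(u_k,u_k')\le d(u,u')$ for $k<\tau$;
\item[\rm(iii)] $\IP\{\tau=k\}\le\beta^k$ for every integer $k\ge1$;
\item[\rm(iv)] for all $n\ge1$ and all Borel sets $\Gamma\subset X^{n+1}$,
$$
\IP\{(u_0',\dots,u_n')\in\Gamma,\ \tau>n\}\le e^{\e n}\,\IP_{u'}\{(u_0,\dots,u_n)\in\Gamma\}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\theta\in(0,\frac12)$ and then $\kappa\in(0,1)$ so that
$$
q^{1-\theta}L^\theta\le1,\qquad-\theta\log\theta-(1-\theta)\log(1-\theta)\le\e,\qquad2\kappa^\theta\le\beta .
$$
Let $\delta=\delta(\kappa)$ and $\Delta=\{(x,x')\in K\times X:d(x,x')\le\delta\}$.

\smallskip
{\it Step 1: One transition}.
Consider the triples $(x,x',\pi)$ such that $(x,x')\in\Delta$ and $\pi$ is a coupling of $P(x,\cdot)$ and $P(x',\cdot)$ giving mass at least $1-\kappa$ to $\{d(v,v')\le q\,d(x,x')\}$. This set is closed, by the Feller property and the portmanteau theorem. Its sections over points of~$\Delta$ are compact, and they are non-empty by Lemma~\ref{metric}. Hence $\pi$ can be chosen as a Borel function of $(x,x')$; see~\cite[Theorem~18.18]{Ke}.

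Let $\pi_0(x,x')$ be the restriction of~$\pi$ to $\{d(v,v')\le q\,d(x,x')\}$, and let $\pi_0(x,x')=0$ outside~$\Delta$. The first marginal of~$\pi_0$ has the form $\alpha(x,x',v)P(x,\dd v)$ with a Borel function $0\le\alpha\le1$. Let $\pi_1(x,x')$ be the law of $(S(x,\eta_1),S(x',\eta_1))$ multiplied by $1-\alpha(x,x',v)$. These measures have three properties:
\begin{itemize}
\item the first marginals of $\pi_0$ and~$\pi_1$ add up to $P(x,\cdot)$;
\item each of their second marginals is at most $P(x',\cdot)$;
\item for $(x,x')\in\Delta$, the measure $\pi_1$ has mass at most~$\kappa$ and is concentrated on $\{d(v,v')\le L\,d(x,x')\}$.
\end{itemize}

{\it Step 2: The process}.
Define a Markov chain $(u_k,u_k',s_k)$ with $s_k\in\{0,1\}$ as follows. Given the past, the event $\{s_k=s,\ (u_k,u_k')\in\Gamma\}$ has probability $\pi_s(u_{k-1},u_{k-1}')(\Gamma)$. The first property gives~(i). Set
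$$
m_k=s_1+\dots+s_k,\qquad\tau=\inf\{k\ge1:m_k>\theta k\}.
$$
By induction, for $k<\tau$ we have $(u_k,u_k')\in\Delta$ and
$$
d(u_k,u_k')\le q^{k-m_k}L^{m_k}d(u,u')\le(q^{1-\theta}L^\theta)^kd(u,u')\le d(u,u').
$$
This is~(ii). Each of the at most~$2^k$ words $(s_1,\dots,s_k)$ for which $\tau=k$ has probability at most $\kappa^{m_k}\le\kappa^{\theta k}$, which proves~(iii).

Finally, fix a word $(s_1,\dots,s_n)$ and integrate backwards in time, using the bound on the second marginals. The probability that this word occurs and $(u_0',\dots,u_n')\in\Gamma$ is at most $\IP_{u'}\{(u_0,\dots,u_n)\in\Gamma\}$. By the choice of~$\theta$, there are at most $e^{\e n}$ words with $m_n\le\theta n$, and (iv) follows.
\end{proof}

\subsection{The lower bound for an ergodic measure}

For $Q\in\PP(\XX)$, let $\Gamma_k(Q,\e)$ be the closed set of words $(u_0,\dots,u_k)$ all of whose infinite continuations satisfy $\|\zz_k-Q\|\le\e$. Changing the continuation moves~$\zz_k$ by at most~$1/k$. Moving each letter by at most~$\delta$ moves~$\zz_k$ by at most~$\delta$.

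\begin{proposition}\label{erg}
Let $Q$ be ergodic, with marginal~$\sigma$ and $h=\II(Q)<\infty$. Let $W$ be an open set with $\sigma(W)>0$, and let $\e\in(0,1)$. Then there are an open set~$U$ with $\sigma(U)>0$ and an integer~$n_0$ such that, for any $u'\in U$ and $n\ge n_0$, some integer $k\in[(1-\e)n,n]$ satisfies
\begin{equation}\label{erglb}
\IP_{u'}\bigl\{(u_0,\dots,u_k)\in\Gamma_k(Q,\e),\ u_k\in W\bigr\}\ge e^{-(h+3\e)n}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: A typical past}.
Choose $r>0$ so that the set~$W_r$ of points at distance greater than~$r$ from $X\setminus W$ has positive $\sigma$-measure; if $W=X$, take $W_r=X$. Let $\varphi(\ww,v)$ be the density of $Q_{\le1}$ with respect to $Q_{\le0}\otimes P$, where $\ww=(w_j,j\le0)$. Changing it for a null set of~$\ww$, we may assume that $\int\varphi(\ww,v)P(w_0,\dd v)=1$ for all~$\ww$. Let $Q_\ww$ be the conditional law of the future given the past~$\ww$. On the first~$n$ steps, it has the density
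$$
Z_n=\prod_{k=1}^n\varphi\bigl((\ww,u_1,\dots,u_{k-1}),u_k\bigr)
$$
with respect to~$\IP_{w_0}$.

By the ergodic theorem, we can fix~$\ww$ with $u:=w_0\in\supp\sigma\subset K$ such that, $Q_\ww$-almost surely,
$$
n^{-1}\log Z_n\to h,\qquad\zz_n\to Q,\qquad\zeta_n(W_r)\to\sigma(W_r)>0 .
$$
Let $\Omega_n$ be the event, depending on $u_0,\dots,u_n$, that
\begin{itemize}
\item $Z_j\le Ce^{(h+\e)j}$ for all $j\le n$, and
\item $(u_0,\dots,u_k)\in\Gamma_k(Q,\e/2)$ and $u_k\in W_r$ for some $k\in[(1-\e)n,n]$.
\end{itemize}
If $C$ is large enough, then $Q_\ww(\Omega_n)\ge1/2$ for all large~$n$.

\smallskip
{\it Step 2: Transfer to nearby points}.
Choose $\beta>0$ with
$$
\sum_{j\ge1}Ce^{(h+\e)j}\beta^j\le\frac14 .
$$
Let $\delta\le r\wedge(\e/2)$ be as in Proposition~\ref{shadow}, and let $U$ be the open ball of radius~$\delta$ centred at~$u$. Then $\sigma(U)>0$.

Fix $u'\in U$ and take the processes of Proposition~\ref{shadow}. Evaluate $Z_n$ and~$\Omega_n$ on the first of them. By~(i), $Z_n$ is a martingale for the whole filtration, and $\E[Z_n;\Omega_n]=Q_\ww(\Omega_n)\ge1/2$. For $j\le n$, property~(iii) gives
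$$
\E[Z_n;\Omega_n,\tau=j]\le\E\bigl[Z_j;Z_j\le Ce^{(h+\e)j},\tau=j\bigr]\le Ce^{(h+\e)j}\beta^j .
$$
Summing over~$j$, we obtain
$$
\tfrac14\le\E[Z_n;\Omega_n,\tau>n]\le Ce^{(h+\e)n}\,\IP(\Omega_n\cap\{\tau>n\}).
$$
On $\Omega_n\cap\{\tau>n\}$, property~(ii) shows that $(u_0',\dots,u_k')\in\Gamma_k(Q,\e)$ and $u_k'\in W$ for some $k\in[(1-\e)n,n]$. By~(iv), the sum over these~$k$ of the probabilities in~\eqref{erglb} is at least $(4C)^{-1}e^{-(h+2\e)n}$. The sum has at most~$n$ terms, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

It is enough to treat~$\zz_n$. Indeed, admissibility depends only on the marginal, so the result for~$\zeta_n$ follows from the contraction principle and Proposition~\ref{ent}(c).

\smallskip
{\it Step 1: Finite ordered mixtures}.
Let $Q=\sum_{i=1}^mt_iQ_i$ be a convex combination, with $t_i>0$, of ergodic measures of finite entropy. Suppose that their marginals satisfy $\aA(\sigma_1)\supset\dots\supset\aA(\sigma_m)$. We claim that for any $\e>0$ there is an open set~$U$ with $\sigma_1(U)>0$ such that
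\begin{equation}\label{mix}
\inf_{u\in U}\IP_u\{\|\zz_n-Q\|\le\e\}\ge e^{-(\II(Q)+\e)n}\qquad\text{for all large }n .
\end{equation}
It suffices to obtain this for small~$\e$, with~$\e$ replaced by $C\e$ on both sides, where $C$ depends only on~$Q$. For $m=1$, use Proposition~\ref{erg} with $W=X$ and the inequality $\|\zz_n-\zz_k\|\le(n-k)/n$.

For $m\ge2$, write $Q=tQ_1+(1-t)Q'$ with $t=t_1$. By induction, \eqref{mix} holds for~$Q'$ with an open set~$U'$ such that $\sigma_2(U')>0$. This set meets $\aA(\sigma_2)\subset\aA(\sigma_1)$. By~\eqref{reach}, there are $l\ge0$ and $p>0$ such that the open set $W=\{v:P_l(v,U')>p\}$ has positive $\sigma_1$-measure. Let $U$ be given by Proposition~\ref{erg} for $Q_1$, $W$ and~$\e$.

Fix $u\in U$ and a large~$n$. Apply that proposition with $\lfloor tn\rfloor$ in place of~$n$ to obtain an integer~$k$. Put $n'=n-k-l$, so that
$$
(1-t)n-l\le n'\le(1-t+\e)n+1 .
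$$
Let $\zz'$ be the measure $\zz_{n'}$ computed for the shifted trajectory~$\uu_{k+l}$. By the Markov property, the event
$$
(u_0,\dots,u_k)\in\Gamma_k(Q_1,\e),\quad u_k\in W,\quad u_{k+l}\in U',\quad\|\zz'-Q'\|\le\e
$$
has probability at least
$$
p\exp\bigl(-(\II(Q_1)+3\e)tn-(\II(Q')+\e)n'\bigr)\ge e^{-(\II(Q)+C\e)n}.
$$
Here we used that $\II$ is affine. On this event, $\|\zz_n-Q\|\le\e+l/n+|k/n-t|\le3\e$. This proves~\eqref{mix}.

\smallskip
{\it Step 2: The lower bound}.
Let $G\subset\PP(\XX)$ be open, and let $Q\in G$ satisfy $\II_\la(Q)<\infty$. Write $Q=\int R\,\Pi(\dd R)$ for the ergodic decomposition. Almost every~$R$ has finite entropy, and its class is contained in~$\aA(\la)$. Note that $v\in\aA(u)$ implies $\aA(v)\subset\aA(u)$. By~\eqref{ord} and Lemma~\ref{class}, the classes of $R$ and~$R'$ are therefore nested for $\Pi\otimes\Pi$-almost every $(R,R')$.

Draw $R_1,R_2,\dots$ independently from~$\Pi$, and put $Q^m=\frac1m\sum_{i\le m}R_i$. By the law of large numbers and Proposition~\ref{ent}(b), almost surely $Q^m\to Q$ and $\II(Q^m)\to\II(Q)$. After reordering, each~$Q^m$ has the form treated in Step~1. We may thus assume that $Q$ itself has this form, with $\aA(\sigma_1)\subset\aA(\la)$.

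Let $\e$ be so small that $G$ contains the closed ball of radius~$2\e$ around~$Q$. The set~$U$ in~\eqref{mix} meets~$\aA(\la)$, so $\IP_\la\{u_l\in U\}>0$ for some~$l$. Discarding the first~$l$ states changes~$\zz_n$ by at most~$l/n$. The Markov property gives
$$
\liminf_{n\to\infty}\frac1n\log\IP_\la\{\zz_n\in G\}\ge-\II(Q)-\e ,
$$
and the lower bound follows.

\smallskip
{\it Step 3: A local upper bound}.
If $h<\II_\la(Q)$, then $Q$ has an open neighbourhood~$G$ such that
\begin{equation}\label{locub}
\limsup_{n\to\infty}\frac1n\log\IP_\la\{\zz_n\in G\}\le-h .
\end{equation}
When $\II_\la(Q)=\II(Q)$, this is Proposition~\ref{ent}(a). Otherwise $\II(Q)<\infty$ and the marginal~$\sigma$ is not admissible. If $\sigma$ is not ordered, use Proposition~\ref{unord}. If $\sigma(\aA(\la))<1$, let $G$ consist of all measures whose marginal charges $X\setminus\aA(\la)$. This set is open, and $\IP_\la\{\zz_n\in G\}=0$.

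Comparing~\eqref{locub} with Step~2, we find that $\II_\la\ge h$ on~$G$. Hence $\II_\la$ is lower semicontinuous. By Lemma~\ref{class}, it is infinite outside the compact set $\mathcal C=\PP(K^{\Z_+})$, so it is good.

\smallskip
{\it Step 4: The upper bound}.
Let $F$ be closed, and let $h<\inf_F\II_\la$. Cover $F\cap\mathcal C$ by finitely many open sets satisfying~\eqref{locub}, and let $G$ be their union. The closed set $F\setminus G$ lies at distance at least some $r>0$ from~$\mathcal C$. Replacing each~$u_k$ by a nearest point of~$K$ and using~\eqref{attr}, we see that the distance from~$\zz_n$ to~$\mathcal C$ is at most
$$
\frac1n\sum_{k\ge0}1\wedge\bigl(V(u_0)e^{-ck}\bigr)\le\frac Cn\bigl(1+\log^+V(u_0)\bigr).
$$
For large~$n$, it follows that $\IP_\la\{\zz_n\in F\setminus G\}\le\la\{V\ge e^{rn/C-1}\}$. Since $\la$ is tempered, this decays faster than any exponential. Hence \eqref{locub} holds with~$F$ in place of~$G$, and the theorem is proved.\qed

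\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Stationary measures exist and are concentrated on~$K$, by (H1). For $f\in C(K)$, let $[f]$ be its H\"older seminorm of order~$\frac12$. Fix~$\kappa$ with $\sqrt q+(L+2)\sqrt\kappa\le1$.

Suppose that $[f]\le1$, and let $u,u'\in K$ satisfy $0<t:=d(u,u')\le\delta(\kappa)$. Put $\Lambda=\sqrt{\kappa/t}$. The function $f_1(v)=\min_{w\in K}(f(w)+\Lambda d(v,w))$ is $\Lambda$-Lipschitz, and $0\le f-f_1\le1/(4\Lambda)$. Using (H2) for~$f_1$ and (H3) for $f-f_1$, we get
$$
|Pf(u)-Pf(u')|\le\Lambda Lt+\sqrt{qt}+\Lambda qt+\frac\kappa{4\Lambda}\le\sqrt t .
$$
Thus $[Pf]\le\max\{[f],2\delta(\kappa)^{-1/2}\sup|f|\}$ for every H\"older function~$f$, and the sequence $P^kf$ is equicontinuous.

Let $\mu$ be an ergodic stationary measure. The Ces\`aro means of $P^kf$ converge to $\langle f,\mu\rangle$ almost everywhere, and hence everywhere on $\supp\mu$. This set is invariant, so it contains~$\hat u$. Therefore $\mu$ is unique, and so is the stationary measure.

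A good rate function in an LDP has a zero. If $I(\sigma)=0$, take $g=e^{sf}$ in~\eqref{DV} and differentiate at $s=0$. This shows that $\sigma$ is stationary.

\smallskip
(b) We have $\aA(u)=\aA$ for all $u\in\aA$, which gives the first assertion. The uniform upper bound follows from Proposition~\ref{ent}(a) and the compactness of $\PP(\aA^{\Z_+})$. In Step~2 above, the open sets $\{u:P_l(u,U)>1/j\}$ with $l\ge0$ and $j\ge1$ cover~$\aA$. A finite subcover gives the uniform lower bound.
\end{proof}

\section{Proofs of Theorems~\ref{tkick} and~\ref{tdeg}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{tkick}]
Let $K$ be the closure of the set of states reached from~$B(\rho)$ at times $k>k_0(\rho)$. It is invariant and is contained in both $B(\rho)$ and the compact set $\overline{S_0(B(\rho))}+\KK$. It absorbs~$B(R)$ in time $k_0(R)+k_0(\rho)+1$. Hence (H1) holds with $c=1$ and
\begin{equation}\label{V}
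V(u)=\sup_{k\ge0}\ \sup_{\eta_j\in\KK}e^k\,d\bigl(S_k(u;\eta_1,\dots,\eta_k),K\bigr).
\end{equation}
Hypothesis (H2) is clear.

For $u,u'\in K$, let $h={\mathsf P}(S_0(u)-S_0(u'))$. A maximal coupling gives random variables $\eta,\eta'$, both of law~$\ell$, with
$$
\IP\{\eta'\ne\eta+h\}=\|\ell(\cdot-h)-\ell\|_\var .
$$
Expanding~$h$ in a basis of~$E$, we see that this tends to zero with $\|u-u'\|$, uniformly on~$K$. When $\eta'=\eta+h$, the difference between $S_0(u)+\eta$ and $S_0(u')+\eta'$ equals $(1-{\mathsf P})(S_0(u)-S_0(u'))$. Thus \eqref{gamma} gives (H3) with any $q\in(\gamma,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdeg}]
The derivative $D_uS$ is bounded near the compact set $K\times\KK$, which gives (H2). To prove (H3), we compensate for the difference of the states by a small change of the noise, as in~\cite{KNS}. Since no rate is needed, a piecewise constant change is enough.

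Suppose that (H3) fails for $q=\frac12$. Then there are $\kappa>0$ and $x_n,x_n'\in K$ with $0<t_n:=\|x_n'-x_n\|\to0$ for which no coupling satisfies~\eqref{sq}. Passing to a subsequence, we may assume that $x_n\to x$ and that $(x_n'-x_n)/t_n$ converges weakly to some~$w$.

Let $\{h_i\}$ be a dense sequence of vectors along which $\ell$ is continuous. Let $\KK_i$ be the set of $\eta\in\KK$ for which $i$ is the first index such that
$$
\|D_uS(x,\eta)w+D_\eta S(x,\eta)h_i\|<\tfrac12 .
$$
These Borel sets partition~$\KK$ up to a null set. Define $\Psi_n(\eta)=\eta+t_nh_i$ on~$\KK_i$. Since $S$ is~$C^1$ and $D_uS(x,\eta)$ is compact, for almost every $\eta\in\KK_i$ we have
$$
t_n^{-1}\bigl(S(x_n',\Psi_n(\eta))-S(x_n,\eta)\bigr)\to D_uS(x,\eta)w+D_\eta S(x,\eta)h_i
$$
in norm. Hence $\|S(x_n',\Psi_n(\eta))-S(x_n,\eta)\|\le t_n/2$ with probability tending to one.

Let $\ell_i$ be the restriction of~$\ell$ to~$\KK_i$. For a bounded Lipschitz function~$f$, the measure $f\ell$ is continuous along~$h_i$. Such functions are dense in $L^1(\ell)$, so $\ell_i$ is also continuous along~$h_i$. By dominated convergence,
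$$
\|\ell\circ\Psi_n^{-1}-\ell\|_\var\le\sum_i\|\ell_i(\cdot-t_nh_i)-\ell_i\|_\var\to0 .
$$
On an enlarged probability space, there are thus random variables~$\eta_n'$ of law~$\ell$ with $\IP\{\eta_n'\ne\Psi_n(\eta)\}\to0$. For large~$n$, the coupling $(S(x_n,\eta),S(x_n',\eta_n'))$ satisfies~\eqref{sq}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{tex}}\label{s6}

The examples are finite-dimensional, so (C) is automatic. We use the following remark. If a closed set~$F$ is contained in an open set~$G$, and
\begin{equation}\label{fail}
\limsup_{n\to\infty}\frac1n\log\IP\{\zeta_n\in F\}>-\infty,\qquad\liminf_{n\to\infty}\frac1n\log\IP\{\zeta_n\in G\}=-\infty,
\end{equation}
then no LDP holds. Indeed, a rate function would have to be finite somewhere on~$F$ and infinite on~$G$.

In the first two examples, the $\xi_k$ are i.i.d.\ with density $(1-|s|)^+$. We fix a bounded $C^1$ function $f:\R\to\R$ such that $|f(x)|<|x|$ for $x\ne0$ and
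\begin{gather*}
f=-\tfrac52\text{ on }[-4,-3],\qquad f=1\text{ on }[-2,-\tfrac74],\qquad f=\tfrac52\text{ on }[3,4],\\
-\tfrac52\le f\le1\text{ on }[-4,2],\qquad-1\le f\le\tfrac52\text{ on }[-2,4],\\
f(x)\ge\min\{2x-3,\tfrac{12}5\}\text{ on }[2,4],\qquad f(5)=-\tfrac52,\qquad f(6)=\tfrac92 .
\end{gather*}

\subsection{A non-convex rate function}

Let $u_k=f(u_{k-1})+\xi_k$ in~$\R$. Conditions (A)--(D) hold, and the intervals $[-4,2]$ and $[-2,4]$ are invariant. Let $\sigma_\pm$ be the uniform law on $\pm[3,\frac{13}4]$. For $u\in\supp\sigma_\pm$, the density of~$\sigma_\pm$ with respect to $P(u,\cdot)$ is at most~$16$. Hence $\sigma_\pm$ is ordered, and $I(\sigma_\pm)\le\log16$ by Proposition~\ref{ent}(c) applied to the product measure.

The set $\aA(6)$ contains $4$ and~$5$, and therefore both supports. Thus $I_{\delta_6}(\sigma_\pm)<\infty$. Neither support can be reached from the other, so $I_{\delta_6}(\frac12\sigma_++\frac12\sigma_-)=\infty$. Finally, $\aA(0)\subset[-2,2]$ gives $I_{\delta_0}(\sigma_\pm)=\infty$. This proves~(a).

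\subsection{The borderline case}

Choose a $C^1$ function $\psi:\R\to[0,\frac14]$ with $\psi(0)=0$ such that $\psi(1/k)=k^{-3}$ if $k=100^j$ for some $j\ge1$, and $\psi(1/k)=0$ for all other integers $k\ge1$. A sum of bumps of height~$k^{-3}$ and width of order~$k^{-2}$ will do. In~$\R^2$, let
$$
S_0(x,r)=\Bigl(f(x)+\psi(r),\ \frac r{1+|r|}\Bigr),\qquad\eta_k=(\xi_k,0).
$$
The map~$S_0$ is bounded, so (B) holds. Without noise we have $|r_n|\le1/n$. The number $R=\limsup_n\sup_{u_0}|x_n|$ then satisfies $R\le\max_{|x|\le R}|f(x)|$, so $R=0$ and (A) holds. Inequality~\eqref{gamma} holds with $\gamma=1$ for the first coordinate axis.

Take $u_0=(-3,1)$. Then $x_k=f(x_{k-1})+\psi(1/k)+\xi_k$. This sequence stays in $[-4,4]$. It never leaves $[-2,4]$ after entering it, and it can leave $[-4,2]$ only at the times~$100^j$. We check~\eqref{fail} for
\begin{align*}
F&=\{\sigma:\sigma\{x\le-3\}\ge\tfrac25,\ \sigma\{x\ge3\}\ge\tfrac25\},\\
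G&=\{\sigma:\sigma\{x<-2\}>\tfrac13,\ \sigma\{x>2\}>\tfrac13\}.
\end{align*}

Let $m=100^j$ and $n=50m$. If $\zeta_n\in G$, then $x_k<-2$ for some $k>m$, and hence at all earlier times. The sequence then stays in $[-4,2]$ up to time~$n$, which contradicts $\zeta_n\in G$. So $\IP\{\zeta_n\in G\}=0$.

Now let $n=2m$, $s=m^{-3}$ and $l=\lceil20\log m\rceil$. For large~$m$, consider the event
\begin{gather*}
\xi_k\le-\tfrac34\quad(k\le m-2),\qquad\xi_{m-1}\in[\tfrac12,\tfrac34],\\
\xi_k\ge1-\tfrac s4\quad(m\le k\le m+l),\qquad\xi_k\ge\tfrac34\quad(m+l<k<n).
\end{gather*}
On this event, $x_k\le-3$ for $k\le m-2$, $f(x_{m-1})=1$, and $x_m\ge2+s/2$. During the next~$l$ steps, $x_k-2$ is multiplied by at least~$\frac32$ as long as it is at most~$\frac7{10}$. Once it exceeds~$\frac7{10}$, all later states up to time $n-1$ satisfy $x_k\ge3$. Hence $\zeta_n\in F$. The event has probability at least $32^{-n}(s^2/32)^{l+1}=32^{-n}e^{-O(\log^2n)}$. This proves~(b).

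The same example, with $X=[-4,4]\times[0,1]$ and $K=[-4,4]\times\{0\}$, shows that $e^{-ck}$ cannot be replaced by $1/(k+1)$ in~(H1).

\subsection{The stationary trajectory}

Stationary Markov chains without an LDP are known; see~\cite{BJV,BD}. We construct one within the class (A)--(D).

Let $\xi_k$ have a Lipschitz density, positive at zero, that gives mass~$\frac13$ to each of three disjoint closed intervals $J_0\ni0$, $J_1$, $J_2$ in $[-1,1]$. Let $T$ be a bounded smooth function with $T(y)=3y$ on $[0,\frac13]$ and $T(y)=3y-2$ on $[\frac23,1]$. Put $m_1=2$ and $m_{j+1}=m_j^8$. Let $y_*\in[0,1]$ have the ternary digit~$2$ at the positions in $\bigcup_j(m_j,m_j^2]$, and the digit~$0$ elsewhere. In~$\R^4$, take $\eta_k=(\xi_k,0,0,0)$ and
$$
S_0(x,y,z,w)=\begin{cases}(0,0,0,w/3),&x\in J_0\quad(\textit{wait}),\\(0,y_*,w,1),&x\in J_1\quad(\textit{load}),\\(0,T(y),T(z),1),&x\in J_2\quad(\textit{read}).\end{cases}
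$$
Extend~$S_0$ by a smooth partition of unity in~$x$. Without noise, every step after the first is a wait, which gives~(A). With noise, after the first step $|w_k|\le\max\{1,|w_{k-1}|/3\}$, $|z_k|\le\max\{\sup|T|,|w_{k-1}|\}$, and $y_k$ is bounded. This gives~(B).

A read followed by a wait erases all dependence on the past. Hence the stationary measure is unique, and the stationary trajectory is driven by a two-sided sequence of independent, equiprobable operations. Along it, the open set $O=\{y>\frac12,z<\frac12\}$ and the closed set $O'=\{y\ge\frac23,z\le\frac13\}$ are visited at the same times. A visit occurs at time~$k$ exactly when the operations up to time~$k$ end with a maximal block of $a$ waits, one load and $i-1$ reads, where $1\le i\le a$ and the $i$th digit of~$y_*$ is~$2$. We check~\eqref{fail} for $F=\{\sigma:\sigma(O')\ge\frac45\}$ and $G=\{\sigma:\sigma(O)>\frac34\}$.

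Let $n=m_j^2$. With probability~$3^{-2n}$, there is a load at time~$0$, preceded by $n$ waits and followed by $n-1$ reads. In that case $\zeta_n(O')\ge1-1/m_j$, so $\zeta_n\in F$ for $j\ge2$.

Now let $n=m_j^4$ with $j\ge2$, and suppose that $\zeta_n\in G$. Group the visits to~$O$ during $[0,n)$ according to the last load. A group has at most as many visits as its block has waits, and waiting times are not visits. So the groups whose block lies in $[0,n)$ contribute at most $n/2$ visits. Only the first group can have a block that begins before time~$0$, and it must then contribute more than $n/4$ visits. But at most $\sqrt n$ of the first~$n^2$ digits of~$y_*$ equal~$2$. Hence, at some time in $[0,n)$, the last~$n^2$ operations were reads. It follows that $\IP\{\zeta_n\in G\}\le n3^{-n^2}$, which proves~(c).\qed

\section{Appendix}

The following properties of the entropy are due to Donsker and Varadhan~\cite{DV}. They hold for any Feller kernel on a Polish space. We recall the arguments to make clear that no irreducibility is involved.

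\begin{proposition}\label{ent}
{\rm(a)} If $h<\II(Q)$, then $Q$ has an open neighbourhood~$G$ such that $\sup_{u\in X}\IP_u\{\zz_n\in G\}\le e^{-hn}$ for all large~$n$.

{\rm(b)} If $Q=\int R\,\Pi(\dd R)$ is the ergodic decomposition of a shift-invariant measure, then $\II(Q)=\int\II(R)\,\Pi(\dd R)$. In particular, $\II$ is affine on shift-invariant measures.

{\rm(c)} $I(\sigma)$ is the infimum of $\II(Q)$ over all~$Q$ with marginal~$\sigma$.
\end{proposition}

\begin{proof}
(a) The measure~$\zz_n$ is within $1/n$ of its shift. This settles the case in which $Q$ is not shift-invariant. Otherwise, let $Q^{(m)}$ be the law of $(u_0,\dots,u_m)$ under~$Q$. The numbers $\Ent(Q^{(m)}\,|\,Q^{(m-1)}\otimes P)$ increase to~$\II(Q)$. By the variational formula for relative entropy and Jensen's inequality, there are $m\ge1$ and a bounded continuous function $f(u_0,\dots,u_m)$ such that $\langle f-\hat f,Q\rangle>h$, where
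$$
\hat f(u_0,\dots,u_{m-1})=\log\int e^{f(u_0,\dots,u_{m-1},v)}P(u_{m-1},\dd v).
$$
The function~$\hat f$ is bounded and continuous, and $\E_u\exp(n\langle f-\hat f,\zz_n\rangle)=1$ by the Markov property. Take $G=\{Q':\langle f-\hat f,Q'\rangle>h\}$ and apply Chebyshev's inequality.

(b) By the chain rule, $\II(Q)$ is the mean relative entropy, with respect to $P(u_0,\cdot)$, of the conditional law of~$u_1$ given the past. Shift-invariant events are measurable with respect to the past, up to null sets. Hence a version of this conditional law for~$Q$ is also a version for $\Pi$-almost every~$R$.

(c) By~\cite[Part~III, Section~2]{DV}, $I(\sigma)$ is the infimum of $\Ent(\pi\,|\,\sigma\otimes P)$ over all $\pi\in\PP(X^2)$ with both marginals equal to~$\sigma$. For a shift-invariant~$Q$ with $Q^{(1)}=\pi$, we have $\II(Q)\ge\Ent(\pi\,|\,\sigma\otimes P)$, with equality when $Q$ is Markov.
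\end{proof}

\end{document}
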